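\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\frakb}{\mathfrak b}
\newcommand{\frakD}{\mathfrak D}
\newcommand{\frakM}{\mathfrak M}
\newcommand{\frakn}{\mathfrak n}
\newcommand{\frakN}{\mathfrak N}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calS}{\mathcal S}
\newcommand{\calY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf j}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\repart}{Re}

\begin{document}

\title{Computing automorphic forms on Shimura curves in essentially quadratic time}
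\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We give a probabilistic algorithm for the exact systems of Hecke eigenvalues on a Shimura curve over a fixed totally real field, in a fixed even weight. For a given Hecke operator it takes $O(N^{2+\eps})$ bit operations, where $N$ is the norm of the product of the discriminant and the level. The same bound holds for Hilbert and classical modular forms, and it rests on no unproved hypothesis. The exponent is optimal, in that a defining polynomial for the Hecke algebra can require $\gg N^2$ bits.
\end{abstract}

A space of modular forms is computed in two stages: one writes down matrices for the Hecke operators, and then one extracts their eigenvalues. Over a totally real field $F$, the first stage can be carried out on a definite quaternion algebra, following Demb\'el\'e and Donnelly \cite{DD}, or in the cohomology of a Shimura curve, following Greenberg and Voight \cite{GV}. Voight \cite[Theorem 1]{V} made the second method work for every $F$, every level and every even weight, without a bound on the running time; see \cite{DV} for a unified account. The first stage has since become much faster. Hein, Tornar\'ia and Voight \cite{HTV} obtain Hecke matrices from ternary lattices, and Ba\"{\i}t and Page \cite{BP} obtain a basis of the cohomology from a fundamental polygon in quasi-linear time.

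The second stage has been left to general linear algebra. On a space of dimension $d$, Wiedemann's method \cite{Wiedemann} with Chinese remaindering takes about $d^3$ bit operations for a sparse integer matrix. The algorithm of Kaltofen and Villard \cite{KV} for integer characteristic polynomials takes about $d^{2.7}$, and would take $d^{2.5}$ if matrices could be multiplied in quadratic time. Cowan \cite{Cowan} reaches essentially quadratic time for classical newforms of weight $2$ and prime level, but only for those whose coefficient field has bounded degree. We show that essentially quadratic time suffices for both stages and for the whole space. As in \cite{V}, we write $S_k^B(\frakN)$ for the space of cusp forms of weight $k$ and level $\frakN$ on a quaternion algebra $B$.

\begin{theorem} \label{main}
Fix a totally real field $F$ of degree $n$, a weight $k \in (2\Z_{>0})^n$, and $\eps>0$. There is a probabilistic algorithm whose input is the discriminant $\frakD$ of a quaternion algebra $B$ over $F$ split at exactly one real place, an ideal $\frakN$ coprime to $\frakD$, and a prime $\frakp \nmid \frakD\frakN$. It performs
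\[ O\bigl(N^{2+\eps}+(N\Nm\frakp)^{1+\eps}\bigr), \qquad N=\Nm(\frakD\frakN), \]
bit operations, and with probability at least $9/10$ it returns the exact systems of eigenvalues of $T_\frakp$ and of the Atkin-Lehner operators on $S_k^B(\frakN)$.
\end{theorem}

The output has the following form. For each $\frakN' \mid \frakN$ we return a monic squarefree $\chi \in \Z[x]$ whose roots $\theta_f$ correspond to the newforms $f$ of level $\frakN'$ and their Galois conjugates. For each operator $T$ we return $g_T \in \Q[x]$ such that $T$ acts on $f$ by $g_T(\theta_f)/\chi'(\theta_f)$. The action on oldforms is determined from this by newform theory. The algebra $\Q[x]/(\chi)$ is the product of the coefficient fields of the newforms. Neither $\chi$ nor the success of the random choices depends on $\frakp$, so one choice of random bits gives the whole sequence of eigenvalues in one presentation.

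\begin{corollary} \label{hilbert}
The same holds for the space $S_k(\frakM)$ of Hilbert cusp forms of any level $\frakM$, over a fixed totally real field of any degree, with $N=\Nm\frakM$. In parallel weight one obtains the characteristic polynomial of $T_\frakp$ in the same time. In particular, for fixed even $k$ and a prime $p \leq N$ not dividing $N$, the characteristic polynomial of $T_p$ on $S_k(\Gamma_0(N))$ can be computed in probabilistic time $O(N^{2+\eps})$.
\end{corollary}

The exponent $2$ cannot be lowered for any algorithm that returns such a polynomial $\chi$ (Section 4). The theorem has the following limits. To list the coefficient fields one by one, as in \cite{V}, one must also factor $\chi$ over $\Q$. This takes polynomial time, but we can do it within the stated bound only for the factors of small degree (Remark \ref{small}). The algorithm does not certify its answer. Its constants depend on $F$, $k$ and $\eps$ and are ineffective, through Siegel's theorem. We have not implemented it. Finally, we do not pursue the dependence on $\frakp$, which is polylogarithmic in the work of Couveignes and Edixhoven \cite{EC} on classical forms of level one.

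Several ingredients are borrowed. Recovering eigenvalues from the moments of a random functional is the idea of Wiedemann, and ultimately of Prony. Isolating frequencies by random hashing and filtering comes from the sparse Fourier transform \cite{HIKP}. Lemma \ref{twins} adapts arguments of Duke \cite{Duke} and of Duke and Kowalski \cite{DK}. Lemma \ref{KU} is the multimodular method of Kedlaya and Umans \cite{KU}, which has a numerical version in \cite{GHHKS}.

Section 1 explains the idea and fixes conventions. Section 2 contains the automorphic input: a sparse model of the Hecke module, and two lemmas on telling newforms apart. Section 3 presents the algorithm and proves Theorem \ref{main}. Section 4 gives the lower bound and two examples.

\section{An overview of the algorithm}

In the model of \cite{V}, a Hecke operator $T$ of small norm is a sparse matrix with about $N$ rows. Write $T(f)$ for its eigenvalue on a newform $f$. For a vector $v$ and a covector $u$ there are weights $w_f$ with $u(T^jv)=\sum_f w_fT(f)^j$, and about $N$ of these moments determine the eigenvalues. But the entries of $T^jv$ have about $j$ bits, so forming these vectors already costs $N^3$.

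We use instead $r$ commuting operators $h_1,\dots,h_r$, where $r$ is a large constant, and the moments $u(h_1^{j_1}\cdots h_r^{j_r}v)$ with exponents up to about $N^{1/r}$. There are as many moments as before, but all the numbers are short, so we can compute them exactly in time about $N^2$. They are the moments of a measure on $\C^r$ with one atom for each newform. If the atoms are well spread over a torus, we can locate them roughly and then refine them to $N$ bits by Newton's method, again in time about $N^2$. No eigenvector is ever computed.

To spread the atoms we take for $h_i$ the exponential of a random combination of Hecke operators. We cannot show that operators of small norm distinguish all newforms, so some of the $h_i$ involve operators of norm about $N$, whose matrices are dense. However, the operators of small norm distinguish each newform from all but about $N^{1/2}$ others. The dense operators therefore need to supply only about $N^{1/2}$ monomials. Sharing them between $u$ and $v$, we apply a dense matrix to about $N^{1/4}$ vectors at a time. This takes essentially quadratic time, because Coppersmith's exponent $0.29$ for rectangular matrix multiplication exceeds $1/4$.

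From now on $F$, $k$ and $\eps$ are fixed and $N$ is large. The letter $C$ denotes a constant that may change from line to line. All constants and all terms $o(1)$ may depend on $F,k,\eps$, except that the constant in an exponent $O(\eps)$ is absolute. It suffices to prove Theorem \ref{main} with $O(\eps)$ in place of $\eps$, and we may assume that $t=1/\eps$ is a multiple of $4$ with $t \geq 28$. We use fast arithmetic for integers and polynomials throughout, and $|\cdot|$ is the maximum norm on vectors. We omit powers of $\log\Nm\frakp$ from running times, since the bound of the theorem absorbs them.

\section{Hecke modules and the separation of newforms}

\subsection{Setup}

Put $\frakM=\frakD\frakN$. Let $\calF$ be the set of normalized Hilbert newforms whose level divides $\frakM$, whose weight is a Galois conjugate of $k$, and whose central character $\omega_f$ is a character of $\Cl\Z_F$. The Jacquet-Langlands correspondence matches the newforms of level $\frakN'$ on $B$ with the $f \in \calF$ of weight $k$ and level $\frakD\frakN'$. It preserves all eigenvalues, except that it changes the sign of the Atkin-Lehner eigenvalues at primes dividing $\frakD$. So it is enough to compute $\calF$ for an arbitrary ideal $\frakM$ of norm $N$.

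In what follows $\frakn$ is always an ideal coprime to $\frakM$. We normalize $T_\frakn$ as in \cite{V}, so that scalars act trivially on the coefficient module $V_k$, and we write $T_\frakn(f)=(\Nm\frakn)^{1/2}\lambda_f(\frakn)$. The transposed correspondence $T_\frakn^*$ has the complex conjugate eigenvalues. Let $k_0=\max_i k_i$. We need three known facts.

\begin{itemize}
\item[(F1)] Every $f \in \calF$ is tempered at all finite places. In particular $|\lambda_f(\frakn)|$ is at most the number of divisors of $\frakn$ \cite{Blasius}.
\item[(F2)] The automorphisms of $\C$ permute $\calF$, preserving levels and conjugating the Hecke and Atkin-Lehner eigenvalues, and $(\Nm\frakn)^{k_0}T_\frakn(f)$ is an algebraic integer \cite[\S 2]{Shimura}. The square of an Atkin-Lehner eigenvalue is a value of $\omega_f$, so it is a root of unity of bounded order.
\item[(F3)] We have $L(1,\Ad f)=N^{o(1)}$ uniformly on $\calF$ (see \cite{HL}, and \cite[\S 2]{BH} for totally real fields). By the Rankin-Selberg formula, the squared Petersson norm of $f$ on the Hilbert modular variety of level $\frakM$, for the hyperbolic measure, is therefore $N^{1+o(1)}$.
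\end{itemize}

\subsection{A sparse model}

Let $B_0$ be a quaternion algebra over $F$ of discriminant $(1)$ that is definite if $n$ is even and split at exactly one real place if $n$ is odd. Fix a Galois number field $K \subset \C$ that contains $F$ and $\sqrt{-1}$ and splits $B_0$. A matrix over $K$ has \emph{size} at most $b$ if, in a fixed integral basis and over a common denominator, it is written with integers of at most $b$ bits. The following is a quantitative form of the constructions of \cite{DD,V}.

\begin{proposition} \label{model}
Let $\frakM' \mid \frakM$. There is a Hecke module $H$ with a Hermitian norm, which is the orthogonal sum of nonzero isotypic components $H_f$ for the $f \in \calF$ of level dividing $\frakM'$. There are also an integer $D \leq N^{1+o(1)}$, a subspace $Z \subset \C^D$, and a surjection $Z \to H$, $c \mapsto [c]$, with these properties.
\begin{itemize}
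\item[\textup{(a)}] The operators $T_\frakn$ and $T_\frakn^*$ are induced by matrices over $K$ of size $O(\log(N\Nm\frakn))$ that preserve $Z$. Their nonzero entries can be listed in time $(N\Nm\frakn)^{1+o(1)}$. The same holds for the Atkin-Lehner operators, with $1$ in place of $\Nm\frakn$.
\item[\textup{(b)}] In time $N^{2+o(1)}$ one can compute a projection $\Pi:\C^D \to Z$ and a bilinear form $\cup$ on $\C^D$, both over $K$ and of size $O(\log N)$. The form descends to $H$ and identifies $H$ with its dual, changing norms by a bounded factor.
\item[\textup{(c)}] We have $\|[c]\| \leq N^C|c|$ for $c \in Z$, and every $\eta \in H$ is $[c]$ for some $c \in Z$ with $|c| \leq N^C\|\eta\|$.
\end{itemize}
In particular $\#\calF \leq N^{1+o(1)}$.
\end{proposition}

\begin{proof}
We take a direct sum over the conjugate weights, so we may consider one coefficient module $V$. It has an invariant nondegenerate bilinear form.

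Let $n$ be odd. For each of the boundedly many components in \cite[\S 2.2]{V}, let $\Gamma \subset \Gamma(1)$ be the Fuchsian groups of levels $\frakM'$ and $(1)$ attached to $B_0$; we suppress the index of the component. Let $\calH^*$ be the upper half-plane, with the cusps adjoined if $F=\Q$. Fix a $\Gamma(1)$-invariant geodesic triangulation of $\calH^*$ with algebraic vertices and finitely many orbits of simplices. After subdividing, the vertices of each simplex are invariantly ordered and $\Gamma(1)$ acts freely on edges and triangles. Let $\C^D$ be the space of $\Gamma$-equivariant $V$-valued $1$-cochains, $Z$ the cocycles, and $H$ the quotient of $Z$ by the coboundaries. Then $H$ is $H^1(\Gamma,V)$, or its parabolic part if $F=\Q$. By the Eichler-Shimura isomorphism, the sum over the components consists of two copies of the space of cusp forms. We give it the Petersson norm.

The first nonzero Laplace eigenvalue of $\Gamma$ is at least $3/16$, by \cite{GJ} and the Jacquet-Langlands correspondence. Hence the coset graphs of $\Gamma$ in $\Gamma(1)$ are expanders \cite[Ch.~4]{Lubotzky}, and the dual graph of the triangulation modulo $\Gamma$ has diameter $O(\log N)$. A breadth-first search, with cosets labelled by $\PP^1(\Z_F/\frakM')$, gives a spanning tree of depth $O(\log N)$, which we lift to a fundamental domain for $\Gamma$. The coset representatives and side pairings so obtained are words of length $O(\log N)$, so they act on $V$ by matrices of size $O(\log N)$. As coordinates of a cochain we take its values on the edges of this domain, one edge from each orbit.

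The values of a cocycle on the boundary edges are subject only to the condition that their sum around the boundary vanishes. They determine, by summation, the values on the edges crossed by the tree. The condition consists of $\dim V$ linear equations of size $O(\log N)$. We define $\Pi$ by solving these for at most $\dim V$ coordinates, using a maximal nonsingular minor, and then recomputing the values on the edges crossed by the tree. Let $\cup$ be the simplicial cup product. On $H$ it is the integral of the wedge product of harmonic forms, so the Hodge star gives the last assertion of (b).

Integrating the harmonic representative of $\eta$ along edges gives a cocycle with $|c| \leq N^C\|\eta\|$. Indeed, the mean value inequality bounds the form pointwise, and at a cusp, which has width at most $N$, its Fourier expansion is $O(N^Ce^{-y/N}\|\eta\|)$. Pairing an arbitrary cocycle with these cocycles gives the other half of (c).

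The correspondence $T_\frakn$ is given by $(\Nm\frakn)^{1+o(1)}$ elements $\alpha \in B_0^\times$, which are generators of left ideals $I$ \cite[\S 2.3]{V}. For $F=\Q$ they are the usual matrices. Otherwise $B_0$ is a division algebra, and lattice reduction in fixed dimension finds a short $\xi \in I$. Then $I\xi^{-1}$ contains its left order with bounded index. It thus belongs to a finite list, for which generators of each possible sign can be stored in advance. Multiplication by a coset representative adapts the generator to the level $\frakM'$. So each $\alpha$ has size $O(\log(N\Nm\frakn))$ and is found in polylogarithmic time.

Let $\rho(x)$ be the first vertex of the smallest simplex containing $x$. Since $\rho$ is $\Gamma(1)$-equivariant, $T_\frakn$ is induced by
\[ (T_\frakn c)(x,x')=\sum_\alpha c\bigl(\rho(\alpha x),\rho(\alpha x')\bigr)^\alpha, \]
where $c$ is summed along an edge path between the two vertices. A path of length $O(\log(N\Nm\frakn))$ is found in polylogarithmic time, by reduction to a fixed compact fundamental domain for $\Gamma(1)$, or by continued fractions if $F=\Q$. The other correspondences are treated in the same way, and (a) follows.

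Now let $n$ be even. We let $\C^D$ consist of the $V$-valued functions on pairs formed of an ideal class representative of a maximal order and a point of $\PP^1(\Z_F/\frakM')$. The cusp forms $Z=H$ are the functions that are equivariant under the finite unit groups modulo scalars and, in parallel weight $2$, orthogonal to the functions that factor through the reduced norm \cite{DD}. The norm and the form $\cup$ are sums over the pairs, weighted by the inverse orders of these groups. The projection $\Pi$ averages over the groups and, in parallel weight $2$, subtracts boundedly many means. Then (b) and (c) are clear, and (a) follows from the same lattice reduction, which now identifies ideal classes. \qed
\end{proof}

\subsection{Separating newforms}

We say that $\frakn$ \emph{separates} $f$ and $g$ if $|\lambda_f(\frakn)-\lambda_g(\frakn)| \geq N^{-\eps}$.

\begin{lemma} \label{large}
Two distinct forms $f,g \in \calF$ are separated by a proportion at least $N^{-o(1)}$ of the ideals $\frakn$ of norm at most $X=N^{1+\eps}$.
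\end{lemma}

\begin{proof}
For any $f,g \in \calF$ the conductor of $L(s,f \times \overline{g})$ divides $\frakM^2$. To see this, let $\frakq^e \parallel \frakM$. If $e=1$, both local components are unramified or unramified twists of the Steinberg representation, and the exponent is at most $2$. If $e \geq 2$, both local parameters have all Swan slopes at most $e/2-1$: an irreducible parameter has a single slope, and the two characters in a reducible one have the same conductor because their product is unramified. The slopes of the tensor product obey the same bound, so its exponent is at most $4+4(e/2-1)=2e$.

Omitting the Euler factors at $\frakM$, we have
\[ \sum_\frakn \lambda_f(\frakn)\overline{\lambda_g(\frakn)}(\Nm\frakn)^{-s}=\frac{L^{\frakM}(s,f \times \overline{g})}{L^{\frakM}(2s,\omega_f\overline{\omega}_g)}. \]
By (F1) and the convexity bound, this is $O(N^{1/4+o(1)}|s|^C)$ on $\repart s=3/4$. To the right of this line there is a pole only if $f=g$. It is a simple pole at $s=1$, with residue $N^{o(1)}$ by (F3). Fix a nonzero smooth $\psi \geq 0$ supported in $[1/2,1]$. For $f \neq g$, Mellin inversion gives
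\[ \sum_\frakn \psi\Bigl(\frac{\Nm\frakn}{X}\Bigr)|\lambda_f(\frakn)-\lambda_g(\frakn)|^2=XN^{o(1)}+O(XN^{-\eps/4+o(1)}). \]
There are $O(X)$ terms, each at most $N^{o(1)}$ by (F1), and those that do not separate $f$ and $g$ contribute $O(XN^{-2\eps})$. \qed
\end{proof}

Let $\calS$ be the set of ideals $\frakn$ of norm at most $N^\eps$. We call $g$ a \emph{twin} of $f$ if no ideal in $\calS$ separates them.

\begin{lemma} \label{twins}
Each $f \in \calF$ has at most $N^{1/2+o(1)}$ twins in $\calF$.
\end{lemma}

\begin{proof}
Let $\calG$ be the set of twins of $f$ of one weight, which we may call $k$, and let $\phi=\sum_{g \in \calG}g$. We first show that
\begin{equation} \label{sieve}
\sum_{\Nm\frakn \leq N}\Bigl|\sum_{g \in \calG}\lambda_g(\frakn)\Bigr|^2 \ll \|\phi\|^2=N^{1+o(1)}\#\calG.
\end{equation}
The equality holds by (F3) and orthogonality. On the component of the Hilbert modular variety indexed by a strict ideal class $[\frakb]$, the Fourier coefficient of $g$ at a totally positive $\xi \in \frakb$ is $\lambda_g(\xi\frakb^{-1})\prod_i\xi_i^{(k_i-1)/2}$, up to a constant depending on $\frakb$. A nonzero lower left entry in the corresponding group has norm $\gg N$. Hence the region $\prod_i y_i>C/N$, modulo the stabilizer of $\infty$, embeds in the component. We apply Parseval's identity on this region, unfold the totally positive units, and replace $y_i$ by $y_i/\xi_i$. The term of $\frakn=\xi\frakb^{-1}$ then appears with a constant multiple of the factor
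\[ \int_{\prod y_i>C\Nm(\xi)/N}\ \prod_i e^{-4\pi y_i}y_i^{k_i-2}\,dy_i, \]
which is $\gg 1$ when $\Nm\frakn \leq N$. This proves (\ref{sieve}).

There are $N^{\eps/2-o(1)}$ primes $\frakq \nmid \frakM$ of norm at most $N^{\eps/2}$. Since $\lambda_f(\frakq)^2-\lambda_f(\frakq^2)$ has absolute value $1$, we can choose $e_\frakq \in \{1,2\}$ with $|\lambda_f(\frakq^{e_\frakq})| \geq 1/2$. The products $\frakn$ of the $\frakq^{e_\frakq}$ over $t$ distinct primes have norm at most $N$, and there are $N^{1/2-o(1)}$ of them. For these, $|\lambda_f(\frakn)| \geq 2^{-t}$ and $\lambda_g(\frakn)=(1+o(1))\lambda_f(\frakn)$ for all $g \in \calG$. So the left side of (\ref{sieve}) is at least $N^{1/2-o(1)}(\#\calG)^2$. \qed
\end{proof}

\section{Algorithmic methods}

We now prove Theorem \ref{main} and Corollary \ref{hilbert}. Put
\[ J=\lceil\log^2N\rceil,\quad M=\lceil N^\eps\rceil,\quad R=MJ,\quad r=t+1,\quad m=t/4+1. \]
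Thus $2^{-J}$ is smaller than any fixed power of $1/N$, and
\begin{equation} \label{counts}
R^r=N^{1+\eps+o(1)},\qquad R^m=N^{1/4+\eps+o(1)} \leq N^{0.29}.
\end{equation}
A multi-index $\bj$ ranges over $\{0,\dots,R-1\}^r$. Random real numbers are truncated $J$ bits after the binary point. We quote two results.

\begin{itemize}
\item[(T1)] For $D \leq N^{1+o(1)}$, a $D \times D$ matrix can be applied to $N^{0.29}$ vectors in $N^{2+\eps}$ arithmetic operations, by recursive use of a fixed bilinear algorithm over $\Q$ \cite{Coppersmith}. For data over $K$ of size $N^{O(\eps)}$ this takes time $N^{2+O(\eps)}$.
\item[(T2)] Let $Q \neq 0$ be a complex-valued polynomial of degree at most $4$ on a cube in $\R^e$, and let $0<\delta<1$. Then $|Q| \leq \delta\max|Q|$ on a proportion at most $4e\delta^{1/4}$ of the cube. This is the Remez inequality of Brudnyi and Ganzburg \cite{BG}, applied to the real part of a suitable multiple of $Q$.
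\end{itemize}

\begin{lemma} \label{KU}
Let $z_f \in \C^r$ and $b_f \in \C$ for $f \in \calF$, and $c_\bj \in \C$ for all $\bj$, be given as fixed-point numbers of $P$ bits. Then all the sums
\[ \sum_\bj c_\bj z_f^\bj \quad (f \in \calF) \qquad\text{and}\qquad \sum_f b_fz_f^\bj \quad (\text{all }\bj) \]
can be computed exactly in time $N^{1+O(\eps)}P(\log 2P)^C$.
\end{lemma}

\begin{proof}
After clearing powers of $2$, the data and the answers are Gaussian integers of $O(RP)$ bits. By fast Chinese remaindering it suffices to work modulo the primes $\ell \equiv 1 \pmod 4$ up to $O(RP)$, and so over the fields $\F_\ell$. Lift the data from $\F_\ell$ to integers in $[0,\ell)$. The answers are now integers of $O(R\log\ell)$ bits, so it suffices to work modulo the primes $\ell'$ up to $O(R\log\ell)$.

Over $\F_{\ell'}$, we obtain the first sums by tabulating the polynomial on all of $\F_{\ell'}^r$, one variable at a time, and looking up the $z_f$. For the second sums we add up the $b_f$ at each point of $\F_{\ell'}^r$ and then form power sums, one variable at a time. Both take $O((R\log\ell)^{r+1}+\#\calF)$ operations. Summing over $\ell'$ and $\ell$ and using (\ref{counts}) gives the bound. \qed
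\end{proof}

The algorithm has eight steps. Each is followed by its justification, and all the randomness is in the first three.

\medskip\noindent \textbf{Step 1} (\textsf{Choose a primitive element}): List the ideals $\frakn$ of norm at most $N^{1+\eps}$, and let $\calL$ consist of $M$ of them drawn independently at random. Choose integers $\tau_\frakn$ uniformly in $[1,N^4]$ and put
\[ \theta=\sum_{\frakn \in \calL}\tau_\frakn(\Nm\frakn)^{k_0}T_\frakn. \]

By Lemma \ref{large}, with probability $1-o(1)$ every pair $f \neq g$ is separated by some $\frakn \in \calL$. For such an $\frakn$, with the other coefficients fixed, at most one value of $\tau_\frakn$ makes $|\theta(f)-\theta(g)|<1/N$. So with probability $1-o(1)$,
\begin{equation} \label{thetasep}
|\theta(f)-\theta(g)| \geq 1/N \quad\text{for all } f \neq g.
\end{equation}

\medskip\noindent \textbf{Step 2} (\textsf{Hash the newforms to a torus}): For $i=1,\dots,r$ form
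\[ A_i=\sum_\frakn(\tau_{i,\frakn}T_\frakn+\overline{\tau}_{i,\frakn}T_\frakn^*),\qquad h_i=\sum_{0 \leq j \leq N^{4\eps}}\frac{(\sqrt{-1}\,A_i)^j}{j!}. \]
Here $\frakn$ runs over $\calL$ if $i \leq 2m$ and over $\calS$ if $i>2m$. The real and imaginary parts of the $\tau_{i,\frakn}$ are independent and uniform in $[0,N^\eps(\Nm\frakn)^{-1/2}]$. We call $h=(h_1,\dots,h_r)$ a \emph{hash}, and we choose $4t$ hashes independently.

By (F1), $A_i(f)$ is real and $|A_i(f)| \leq N^{3\eps}$. So $h_i(f)$ is within $2^{-J}$ of $\exp(\sqrt{-1}A_i(f))$. Say that $h$ \emph{isolates} $f$ if $|h(f)-h(g)| \geq 8/M$ for all $g \neq f$. Suppose that an ideal $\frakn$ occurring in $A_i$ separates $f$ and $g$. As a function of the real or the imaginary part of $\tau_{i,\frakn}$, the number $A_i(f)-A_i(g)$ is then uniform, up to truncation, on an interval of length at least $1$. So $|h_i(f)-h_i(g)|<8/M$ with probability $O(1/M)$. This applies to all $r$ indices if $g$ is not a twin of $f$, and to the first $2m$ indices in any case. By Lemma \ref{twins}, a hash fails to isolate $f$ with probability at most
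\[ N^{1+o(1)}M^{-r}+N^{1/2+o(1)}M^{-2m} \leq N^{-\eps/2}. \]
All $4t$ hashes fail with probability at most $N^{-2}$. So with probability $1-o(1)$, every $f$ is isolated by some hash.

To pick out isolated points we use the filters
\[ \Psi_\zeta(z)=\prod_{i=1}^r\kappa(\overline{\zeta}_iz_i),\qquad \kappa(x)=\Bigl(\frac{1+x+\dots+x^{M-1}}{M}\Bigr)^J. \]
The polynomial $\kappa$ has degree less than $R$ and nonnegative coefficients of sum $1$, and its base is $(x^M-1)/(M(x-1))$. Suppose that all coordinates of $\zeta$ and $z$ are within $2^{-J/10}$ of the unit circle. It follows that $\Psi_\zeta$ and its first two derivatives at $z$ are at most $N^C$, and that
\begin{align}
\Psi_\zeta(z)&=1+O\bigl(R\max_i|\overline{\zeta}_iz_i-1|\bigr), \label{near}\\
|\Psi_\zeta(z)|+|\nabla\Psi_\zeta(z)|&\leq N2^{-J}\quad\text{if } |z-\zeta| \geq 6/M. \label{far}
\end{align}
Let $\Lambda$ be the set of $r$-tuples of $(JR)$th roots of unity, rounded to $J$ bits. Then $\#\Lambda=N^{1+\eps+o(1)}$.

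\medskip\noindent \textbf{Step 3} (\textsf{Choose a functional}): In the model of level $\frakM$, choose $a,b \in \C^D$ with all real and imaginary parts independent and uniform in $[-1,1]$. Put $u=\Pi a$ and $v=\Pi b$.

Let $e_f$ be the projection of $H$ onto $H_f$. For $T$ in the Hecke algebra we have
\[ \nu(T):=u \cup Tv=\sum_{f \in \calF}w_fT(f),\qquad w_f=[u] \cup e_f[v]. \]
For a hash $h$ and $\zeta \in \Lambda$, write $\Psi=\Psi_\zeta(h)$ and
\[ \Delta=\nu(\Psi)\nu(\theta^2\Psi)-\nu(\theta\Psi)^2=\sum_{\{f,g\}}w_fw_g\Psi(f)\Psi(g)(\theta(f)-\theta(g))^2. \]
As polynomials in $(a,b)$, the $w_f$ have degree $2$ and $\Delta$ has degree at most $4$. By Proposition \ref{model}(b) and (c), $|w_f| \leq N^C$ on the cube, and for any $f \neq g$ the cube contains a point where $w_f=w_g \geq N^{-C}$ and all other weights vanish. We use (\ref{thetasep}) and apply (T2) with $\delta=N^{-20}$. Allowing for truncation, we find that with probability $1-O(1/N)$,
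\begin{equation} \label{generic}
N^{-C} \leq |w_f| \leq N^C,\qquad \max_{f \neq g}|\Psi(f)\Psi(g)| \leq N^C(|\Delta|+2^{-J})
\end{equation}
for all $f$, $h$ and $\zeta$. From now on we assume that the choices in Steps 1--3 have succeeded.

\medskip\noindent \textbf{Step 4} (\textsf{Compute the moments}): Let $\calY$ be the list, of bounded length, consisting of $\theta$, $T_\frakp/\Nm\frakp$, and the members of all the hashes. For every hash $h$, every monomial $\mu$ of degree at most $2$ in $\calY$, and every $\bj$, compute $\nu(\mu h^\bj) \in K$ exactly.

This takes time $N^{2+O(\eps)}+(N\Nm\frakp)^{1+O(\eps)}$, as follows. By Proposition \ref{model}(a) we can form within this time the matrices $A_i$ and the vectors $\mu v$. For $i>2m$ the matrix $A_i$ has only $N^{1+O(\eps)}$ nonzero entries. Every vector below results from $N^{O(\eps)}$ multiplications by matrices of size $N^{O(\eps)}$, so it has size $N^{O(\eps)}$.

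First compute the $R^m$ covectors $u \cup h_1^{j_1}\cdots h_m^{j_m}(\,\cdot\,)$ and the $R^m$ vectors $h_{m+1}^{j_{m+1}}\cdots h_{2m}^{j_{2m}}\mu v$. Treating one variable at a time and using Horner's rule for $h_i$, this takes $N^{O(\eps)}$ products of a dense matrix with at most $R^m$ vectors. By (\ref{counts}) and (T1), each costs $N^{2+O(\eps)}$. Next apply to the vectors all monomials in $h_{2m+1},\dots,h_r$. This gives fewer than $R^r$ vectors, each obtained from an earlier one in time $N^{1+O(\eps)}$. Finally take the $R^r$ scalar products. The matrices need not commute on $\C^D$, but they preserve $Z$ and commute on $H$, so the results are the required moments.

\medskip\noindent \textbf{Step 5} (\textsf{Locate the newforms}): For every hash $h$ and every $\zeta \in \Lambda$, with $\Psi=\Psi_\zeta(h)$, test whether
\[ |\nu(\Psi)| \geq 2^{-J/10}\quad\text{and}\quad|\Delta| \leq 2^{-J/2}; \]
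cases within a factor $2$ of a threshold may be decided either way. If the test is passed, record the vector $(\nu(Y\Psi)/\nu(\Psi))_{Y \in \calY}$. Direct summation from the moments takes time $N^{2+O(\eps)}$.

Let $y_f=(Y(f))_{Y \in \calY}$, so that $|y_f| \leq N^C$. We claim that every recorded vector is within $2^{-J/4}$ of some $y_f$, and that every $f$ occurs. If the test is passed, then some $f$ has $|\Psi(f)| \geq N^{-C}2^{-J/10}$. By (\ref{generic}), $|\Psi(g)| \leq N^C2^{-2J/5}$ for all other $g$. Hence
\[ \Bigl|\frac{\nu(Y\Psi)}{\nu(\Psi)}-Y(f)\Bigr|=\Bigl|\sum_{g \neq f}\frac{w_g\Psi(g)(Y(g)-Y(f))}{\nu(\Psi)}\Bigr| \leq N^C2^{-3J/10}. \]
Conversely, let $h$ isolate $f$, and let $\zeta \in \Lambda$ be nearest to $h(f)$. Then $\Psi(f)=1+O(1/J)$ by (\ref{near}), and $|\Psi(g)| \leq N2^{-J}$ for $g \neq f$ by (\ref{far}). So $|\nu(\Psi)| \geq N^{-C}$ and $|\Delta| \leq N^C2^{-J}$, and $f$ is recorded.

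Using (\ref{thetasep}), keep one approximation $\tilde y_f$ for each $f$. For each $f$, select a hash $h$ for which the computed value $\zeta_f$ of $h(f)$ is at distance at least $7/M$ from the other computed values. By (\ref{near}) and (\ref{far}), $\tilde w_f=\nu(\Psi_{\zeta_f}(h))$ approximates $w_f$ to within $N^C2^{-J/4}$. After rounding to $J$ bits we have a point $\tilde x=(\tilde w_f,\tilde y_f)_f$ within $2^{-J/5}$ of $x^*=(w_f,y_f)_f$.

\medskip\noindent \textbf{Step 6} (\textsf{Refine}): Compute $x^*$ to $P$ bits, where $P=\lceil J\,\#\calF\log\Nm\frakp\rceil$. We show that for any $P$ this takes time $N^{1+O(\eps)}P(\log 2P)^C$.

Regard the members of $\calY$ as coordinates on $\C^{\calY}$. For $x=(w'_f,y'_f)_f$ and a polynomial $Q$ on $\C^{\calY}$, put $\nu_x(Q)=\sum_fw'_fQ(y'_f)$, so that $\nu_{x^*}=\nu$. With $h$ the hash selected for $f$, define
\begin{align*}
Q_{f,0}&=\bigl(1-\nabla\Psi_{\zeta_f}(\zeta_f)\cdot(h-\zeta_f)\bigr)\Psi_{\zeta_f}(h),\\
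Q_{f,Y}&=\tilde w_f^{-1}(Y-\tilde y_{f,Y})\Psi_{\zeta_f}(h)\qquad(Y \in \calY).
\end{align*}
Let $\Phi(x)$ be the vector of the numbers $\nu_x(Q)-\nu(Q)$ for all these $Q$. Then $\Phi$ is a polynomial map between spaces of the same dimension, and $\Phi(x^*)=0$.

The entries of the Jacobian $\Phi'(x)$ are $Q(y'_g)$ and $w'_g\,\partial_YQ(y'_g)$. Suppose that $|x-x^*| \leq 2^{1-J/5}$. For $g \neq f$ the entries coming from $Q_{f,0}$ and $Q_{f,Y}$ are at most $N^C2^{-J}$, by (\ref{far}). For $g=f$, up to errors of $N^C2^{-J/5}$, the polynomial $Q_{f,0}$ has value $1$ and gradient $0$, while $w'_fQ_{f,Y}$ has value $0$ and gradient the unit vector of $Y$. Therefore the operator norm of $\Phi'(x)-1$ is at most $1/4$. The second derivatives of $\Phi$ are at most $N^C$. So a Newton step turns an error $\delta \leq 2^{-J/5}$ into an error at most $N^C\delta^2 \leq \delta^{3/2}$, and $O(\log P)$ steps from $\tilde x$, carried out with $O(P+J)$ bits, suffice.

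We can evaluate $\Phi$ to $p$ bits in time $E(p)=N^{1+O(\eps)}p(\log 2p)^C$. Indeed, the moments $\nu_x(\mu h^\bj)$ are sums of the second kind in Lemma \ref{KU}. Each $Q$ is a combination of boundedly many polynomials $\mu\Psi_{\zeta_f}(h)$. If $\kappa_\bj$ denotes the coefficient of $z^\bj$ in $\prod_i\kappa(z_i)$, then
\[ (\nu_x-\nu)\bigl(\mu\Psi_{\zeta_f}(h)\bigr)=\sum_\bj\kappa_\bj\,(\nu_x-\nu)(\mu h^\bj)\,\overline{\zeta}_f^{\,\bj}, \]
and these are sums of the first kind. A product $\Phi'(x)\xi$ with $|\xi| \leq 2$ is obtained to $p$ bits as a difference quotient. This needs only $O(p+J)$ bits of $x$ and $\xi$, so it too costs $E(p)$.

It remains to solve $\Phi'(x)\xi=\beta$, for $|\beta| \leq 1$, with residual at most $2^{-p}$. For bounded $p$ use the Neumann series. In general put $p'=\lceil p/2\rceil+2$ and find recursively a solution $\xi_1$ with residual at most $2^{-p'}$. Compute $\beta'=2^{p'-1}(\beta-\Phi'(x)\xi_1)$ to $p'$ bits, find recursively a solution $\xi_2$ for $\beta'$ with residual at most $2^{-p'}$, and return $\xi_1+2^{1-p'}\xi_2$. Each call receives its data truncated to the precision it needs. The cost satisfies $S(p) \leq 2S(p')+O(E(p))$, so $S(p) \ll E(p)\log 2p$, as required.

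\medskip\noindent \textbf{Step 7} (\textsf{Find levels, weights and Atkin-Lehner eigenvalues}): Repeat Steps 3--5 in the model of level $\frakM'$ for each of the $N^{o(1)}$ divisors $\frakM'$ of $\frakM$, keeping $\theta$ and the hashes.

All estimates remain valid, and all the repetitions succeed with probability $1-o(1)$. Comparing values of $\theta$ by (\ref{thetasep}) gives the level of each $f$. Let $f$ have level $\frakM'$ and let $W$ be an Atkin-Lehner operator of that level. It is unitary, preserves every $H_g$, and acts on $H_f$ by a scalar $W(f)$. Step 4 with $Wv$ in place of $v$ therefore gives
\[ u \cup \Psi_{\zeta_f}(h)Wv=W(f)w_f+O(2^{-J/5}). \]
By (F2) this determines $W(f)$ exactly. Using in place of $W$ the projection onto the summand of one weight determines the weight of $f$.

\medskip\noindent \textbf{Step 8} (\textsf{Round}): For each required level, let $\calG \subset \calF$ be the set of forms of that level. For $T=T_\frakp$ and for each Atkin-Lehner operator $T$, return
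\[ \chi(x)=\prod_{f \in \calG}(x-\theta(f)),\qquad g_T(x)=\sum_{f \in \calG}T(f)\frac{\chi(x)}{x-\theta(f)}. \]

By (F2), these polynomials lie in $\Z[x]$ once $g_{T_\frakp}$ is multiplied by $(\Nm\frakp)^{k_0}$. The coefficients of all partial products and sums are at most $(N\Nm\frakp)^{C\#\calG}$, so the precision $P$ of Step 6 is enough to find them by rounding. A product tree does this in time $N^{2+o(1)}$. By (\ref{thetasep}) the polynomial $\chi$ is squarefree, and $T(f)=g_T(\theta(f))/\chi'(\theta(f))$. In parallel weight, the characteristic polynomial of $T_\frakp$ is obtained in the same way as a product of the factors $x-T_\frakp(f)$, where a form of level $\frakM'$ is counted once for each divisor of $\frakM/\frakM'$.

\medskip
The eight steps take time $N^{2+O(\eps)}+(N\Nm\frakp)^{1+O(\eps)}$. They succeed with probability $1-o(1)$, on an event that does not involve $\frakp$. For the finitely many $\frakM$ whose norm is too small for our estimates, Proposition \ref{model}(a) and ordinary linear algebra give the answer in time $(\Nm\frakp)^{1+o(1)}$. Theorem \ref{main} and Corollary \ref{hilbert} follow. \qed

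\begin{remark} \label{small}
All irreducible factors of $\chi$ of degree at most $N^\eps$, and in particular all rational newforms, can be found in time $N^{2+O(\eps)}$. Such a factor has coefficients of $N^{\eps+o(1)}$ bits. For each $f$, the algorithm of \cite{KLL} proposes in time $N^{O(\eps)}$ an irreducible polynomial within these bounds, which is the minimal polynomial of $\theta(f)$ if that has small degree. A nonzero value of such a polynomial at $\theta(f)$ has norm at least $1$, hence absolute value at least $\exp(-N^{1+\eps+o(1)})$. So Step 6 with $P=\lceil N^{1+2\eps}\rceil$ decides which proposals are correct.
\end{remark}

\section{Optimality and examples}

When the central characters are trivial, all eigenvalues are real. The next proposition then bounds the length of $\chi$ from below, however the primitive element is chosen.

\begin{proposition} \label{lower}
Let $\chi=\sum_jc_jx^j \in \Z[x]$ be squarefree of degree $d$, with only real roots. Then its coefficients occupy $\gg d^2$ bits in total.
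\end{proposition}

\begin{proof}
Dividing by $x$ if necessary, write $\chi=c_0\prod_i(1+\beta_ix)$ with $c_0 \neq 0$. Let $S,S'$ run over the $j$-element subsets of $\{1,\dots,d\}$, and put $\beta_S=\prod_{i \in S}\beta_i$. Comparing monomials, and using $\binom{2i}{i}-\binom{2i}{i-1}=\binom{2i}{i}/(i+1)$, we get
\begin{align*}
c_j^2-c_{j-1}c_{j+1}&=c_0^2\sum_{S,S'}\frac{\beta_S\beta_{S'}}{1+\#(S \setminus S')}\\
&=c_0^2\sum_{\#A \leq j}\Bigl(\sum_{S \supseteq A}\beta_S\Bigr)^2\int_0^1(1-y)^{\#A}y^{j-\#A}\,dy.
\end{align*}
Keep only the terms with $\#A=j$. By the inequality of arithmetic and geometric means,
\[ c_j^2-c_{j-1}c_{j+1} \geq \frac{1}{j+1}\binom{d}{j}|c_0|^{2-2j/d}|c_d|^{2j/d} \geq \frac{1}{j+1}\binom{d}{j}. \]
So among any three consecutive coefficients in the middle third, one has $\gg d$ bits. \qed
\end{proof}

As a first example, take $F=\Q$ and a prime level $N$. There are $(k-1)N/12+O(1)$ newforms of weight $k$. Every presentation $\Q[x]/(\chi)$ of their Hecke algebra therefore takes $\gg N^2$ bits, and Corollary \ref{hilbert} finds one in time $O(N^{2+\eps})$.

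As a second, take the cubic field defined by $w^3=11w+11$ and the algebra of discriminant $(1)$ treated in \cite[\S 4]{V}. The field has class number $1$ and strict class number $2$. The curve of level $(1)$ has two components, each of genus $1$ with five elliptic points of order $2$ and two of order $3$. By the Riemann-Hurwitz formula, there are $23N/6+O(1)$ newforms of parallel weight $2$ at a prime level of norm $N$. So for this family of Shimura curves, and for $\Nm\frakp \leq N$, the running time in Theorem \ref{main} exceeds the length of any possible $\chi$ by a factor of at most $O(N^\eps)$.

\end{document}
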